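\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{CLA}{\textbf{Claim}}
\newtheorem{FAC}{\textbf{Fact}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}

\begin{document}
\title{A determination of the toughness of all Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
In 1995, Alon and Brouwer independently bounded the toughness of a regular graph in terms of its eigenvalues. Brouwer expected graphs attaining the Hoffman bound to be natural cases in which the toughness is exactly a ratio of two eigenvalues. Cioab\u{a} and Wong confirmed this for several families of strongly regular graphs. In 2021, Park, Ostuni, Hayes, Banerjee, Wakhare, Wong, and Cioab\u{a} conjectured that the Kneser graph $K(n,k)$ has toughness $\frac nk-1$ for all $k\ge 5$ and $n\ge 2k+1$. We prove their conjecture and find all the cutsets attaining this value. We also show that, apart from the 5-cycle and the Petersen graph, every connected strongly regular graph of degree $d$ and least eigenvalue $-\theta$ is $\frac d\theta$-tough. This determines the toughness of every strongly regular graph attaining the Hoffman bound.

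\vspace{2mm}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $V(G)$ for its vertex set, $v$ for its order, and $\delta$ for its minimum degree. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $\partial(X)$ is the number of edges with exactly one end in $X$. The eigenvalues of the Laplacian matrix of $G$ are $0=\mu_1\le\mu_2\le\dots\le\mu_v$. When $G$ is $d$-regular, we let $\lambda_2$ be the second largest and $-\theta$ the least eigenvalue of its adjacency matrix, so that $\mu_2=d-\lambda_2$ and $\mu_v=d+\theta$.

Let $c(G)$ count the components of $G$. A \emph{cutset} is a set $S\subseteq V(G)$ with $c(G-S)\ge2$. Following Chv\'atal~\cite{Chvatal}, the \emph{toughness} $\tau(G)$ of a noncomplete graph is the minimum of $|S|/c(G-S)$ over all cutsets $S$, and $G$ is \emph{$t$-tough} if $\tau(G)\ge t$. A complete graph is $t$-tough for every $t$.

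Spectral bounds on toughness go back to Alon~\cite{Alon} and Brouwer~\cite{Brouwer95}. For a connected $d$-regular graph with $\lambda=\max\{\lambda_2,\theta\}$, Brouwer proved that $\tau(G)\ge \frac d\lambda-2$. His conjecture that $\tau(G)\ge\frac d\lambda-1$ was proved by Gu~\cite{Gu}. Haemers conjectured the stronger bound $\tau(G)\ge\mu_2/(\mu_v-\delta)$ for all connected graphs (see~\cite{GuHaemers}), and a proof was recently announced by Greaves and Zhu~\cite{GreavesZhu}. For regular graphs this bound is $(d-\lambda_2)/\theta$.

The natural upper bound comes from independent sets. By the Hoffman bound, an independent set in a $d$-regular graph has at most $v\theta/(d+\theta)$ vertices. If a noncomplete graph has an independent set of this size, then deleting all other vertices gives $\tau(G)\le d/\theta$. When $\lambda_2>0$, none of the lower bounds above reaches this value. Brouwer~\cite{Brouwer96} expected many graphs, and especially those attaining the Hoffman bound, to have toughness $d/\lambda$; see the account in~\cite{CioabaWong}. Cioab\u{a} and Wong~\cite{CioabaWong} proved that $\tau(G)=d/\theta$ for lattice graphs, triangular graphs, complements of triangular graphs, and complements of point graphs of generalized quadrangles, with the Petersen graph as the one exception.

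The \emph{Kneser graph} $K(n,k)$ has the $k$-subsets of $\{1,\dots,n\}$ as vertices, two being adjacent when they are disjoint. A \emph{star} is the family of all $k$-subsets containing one fixed element. Stars attain the Hoffman bound, and $d/\theta=\frac nk-1$. The graph $K(5,2)$ is the Petersen graph, whose toughness is $\frac43$. Park et al.~\cite{Park} proved that $\tau(K(n,k))=\frac nk-1$ when $k\in\{3,4\}$ and $n\ge2k+1$, and when $k\ge5$ and $n$ is sufficiently large in terms of $k$. They conjectured that the formula holds for all $k\ge5$ and $n\ge2k+1$. The known spectral bounds are weakest for small $n$: for $n=2k+1$, the bound of Haemers gives only $\frac2k$, while the conjectured value is $1+\frac1k$. We prove the conjecture.

\begin{THM}\label{thm:kneser}
Let $k\ge2$ and $n\ge2k+1$ with $(n,k)\ne(5,2)$. Then $\tau(K(n,k))=\frac nk-1$. The cutsets attaining the toughness are exactly the complements of the stars.
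\end{THM}

The same method extends the results of Cioab\u{a} and Wong to all strongly regular graphs.

\begin{THM}\label{thm:srg}
Let $G$ be a connected noncomplete strongly regular graph of degree $d$, other than the $5$-cycle and the Petersen graph. Then $\tau(G)\ge d/\theta$, with equality if $G$ attains the Hoffman bound. If $\theta\ge3$, then equality holds only in that case.
\end{THM}

Both exceptions are needed, as $1<\sqrt5-1$ and $\frac43<\frac32$. Most cases of Theorems~\ref{thm:kneser} and~\ref{thm:srg} follow from the next result. It says that the numerator $\mu_2$ in the bound of Haemers can be replaced by $\delta$ once $\mu_2$ is moderately large.

\begin{THM}\label{thm:general}
Let $G$ be a connected noncomplete graph, and let $\rho=\delta/(\mu_v-\delta)$. Suppose that
\[
{\rm (a)}\quad \mu_2\ge2(\rho+1)\qquad\text{or}\qquad {\rm (b)}\quad \mu_2(v-\delta+\rho)>v(\rho+1).
\]
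Then $\tau(G)\ge\rho$. The cutsets $S$ with $|S|=\rho\, c(G-S)$ are exactly the complements of the independent sets of size $v/(\rho+1)$.
\end{THM}

For a $d$-regular graph we have $\rho=d/\theta$, and (a) reads $(d-\lambda_2)\theta\ge2(d+\theta)$. This holds, for example, whenever $\lambda_2\le d/2$ and $\theta\ge8$.

Section 2 collects the known results that we use. Theorem~\ref{thm:general} is proved in Section 3, and Theorems~\ref{thm:kneser} and~\ref{thm:srg} are proved in Sections 4 and 5.

\section{Preliminary results}

We begin with the Rayleigh bounds for the Laplacian matrix; see~\cite{BH}. For a function $f\colon V(G)\to\mathbb R$, let
\[
Q(f)=\sum_{x\in V(G)}f(x)^2-\frac1v\Big(\sum_{x\in V(G)}f(x)\Big)^2 .
\]
Then
\begin{equation}\label{eq:rayleigh}
\mu_2\,Q(f)\le\sum_{xy\text{ an edge}}\big(f(x)-f(y)\big)^2\le\mu_v\,Q(f).
\end{equation}
Taking $f$ to be the indicator function of a set $X$ with $|X|=m$ gives
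\begin{equation}\label{eq:cut}
\mu_2\,\frac{m(v-m)}v\le\partial(X)\le\mu_v\,\frac{m(v-m)}v .
\end{equation}
The case $m=1$ shows that $\mu_v>\delta$ when $G$ is connected and $v\ge2$, so the number $\rho$ in Theorem~\ref{thm:general} is well defined and positive.

For Kneser graphs we need their spectrum and their largest independent sets.

\begin{THM}[Lov\'asz~\cite{Lovasz}; Erd\H{o}s, Ko, and Rado~\cite{EKR}; see~\cite{GM}]\label{thm:ekr}
Let $n\ge2k+1$. The distinct adjacency eigenvalues of $K(n,k)$ are $(-1)^j\binom{n-k-j}{k-j}$ for $0\le j\le k$. Its independent sets of size $\binom{n-1}{k-1}$ are exactly the stars.
\end{THM}

A graph is \emph{strongly regular} with parameters $(v,d,a,b)$ if it is $d$-regular of order $v$, any two adjacent vertices have $a$ common neighbors, and any two distinct nonadjacent vertices have $b$ common neighbors. The following properties are standard; see~\cite{BH}.

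\begin{FAC}\label{fact:srg}
Let $G$ be a connected noncomplete strongly regular graph with parameters $(v,d,a,b)$.
\begin{enumerate}[(i)]
\item We have $1\le b\le d$, $\lambda_2\theta=d-b$, and $vb=(d-\lambda_2)(d+\theta)$.
\item We have $\theta\le d$, with equality only if $G=K_{d,d}$.
\item Either $\theta$ is an integer and $\theta\ge2$, or $G$ is a \emph{conference graph}, which means that its parameters are $(4b+1,2b,b-1,b)$. In the latter case, $\theta=\frac12(1+\sqrt{4b+1})$.
\end{enumerate}
\end{FAC}

The remaining results are used only for strongly regular graphs with $\theta<3$.

\begin{THM}[Seidel~\cite{Seidel}]\label{thm:seidel}
A connected strongly regular graph with $\theta=2$ is a triangular graph (the line graph of some $K_s$), a lattice graph (the line graph of some $K_{s,s}$), a complete multipartite graph $K_{2,\dots,2}$, the Petersen graph, the Clebsch graph, the Schl\"afli graph, the Shrikhande graph, or one of the three Chang graphs.
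\end{THM}

\begin{THM}[Brouwer and Mesner~\cite{BM}]\label{thm:bm}
A connected strongly regular graph of degree $d$ has connectivity $d$.
\end{THM}

\begin{THM}[Matthews and Sumner~\cite{MS}]\label{thm:ms}
The toughness of a noncomplete claw-free graph is half its connectivity.
\end{THM}

\section{Proof of Theorem~\ref{thm:general}}

Throughout this section, $G$ is a connected noncomplete graph and $\rho=\delta/(\mu_v-\delta)$. Conditions (a) and (b) are not assumed in Claims~\ref{claim:sum}--\ref{claim:criterion}, which will be used again later.

We first bound the size of a cutset by a sum with one term for each component. Testing the Laplacian on functions that are constant on the components is a standard device, and quotient arguments of this kind underlie~\cite{GuHaemers,GreavesZhu}. When every component is a single vertex, Claim~\ref{claim:sum} gives the known Laplacian form of the Hoffman bound~\cite{vDH,GN}.

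\begin{CLA}\label{claim:sum}
Let $S$ be a cutset of $G$, and let $X_1,\dots,X_c$ be the vertex sets of the components of $G-S$. Put $m_i=|X_i|$ and $e_i=\partial(X_i)$. Then $\mu_vm_i>e_i$ for each $i$, and
\[
|S|\ge\sum_{i=1}^c\frac{m_ie_i}{\mu_vm_i-e_i}.
\]
\end{CLA}

\pf The first assertion follows from~\eqref{eq:cut}. Let $y_i=m_i/(\mu_vm_i-e_i)$ and $P=\sum_i y_im_i$, so that $P>0$. Define $f$ to be $y_i$ on $X_i$ and $0$ on $S$. Every edge leaving $X_i$ ends in $S$. Hence the right inequality in~\eqref{eq:rayleigh} becomes
\[
\sum_i y_i^2e_i\le\mu_v\sum_i y_i^2m_i-\frac{\mu_vP^2}{v}.
\]
It follows that
\[
\frac{\mu_vP^2}{v}\le\sum_i y_i^2(\mu_vm_i-e_i)=\sum_i y_im_i=P,
\]
and so $v\ge\mu_vP$. Therefore
\[
|S|=v-\sum_i m_i\ge\sum_i m_i(\mu_vy_i-1)=\sum_i\frac{m_ie_i}{\mu_vm_i-e_i}. \tag*{\qedsymbol}
\]

Our aim is to show that every term of this sum is at least $\rho$, and that only a single vertex can contribute exactly $\rho$. For a nonempty set $X\subseteq V(G)$, define
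\[
h(X)=\partial(X)\,(|X|+\rho)-\delta(\rho+1)\,|X|.
\]

\begin{CLA}\label{claim:h}
Let $S$ and $X_1,\dots,X_c$ be as in Claim~\ref{claim:sum}. If $h(X_i)\ge0$ for every $i$, then $|S|\ge\rho c$. If in addition $h(X_i)>0$ for some $i$, then $|S|>\rho c$.
\end{CLA}

\pf By the definition of $\rho$, we have $\rho\mu_v=\delta(\rho+1)$. Thus
\[
\frac{m_ie_i}{\mu_vm_i-e_i}-\rho=\frac{e_i(m_i+\rho)-\rho\mu_vm_i}{\mu_vm_i-e_i}=\frac{h(X_i)}{\mu_vm_i-e_i}.
\]
The denominators are positive, so both assertions follow from Claim~\ref{claim:sum}.
\qed

For small sets, the minimum degree alone controls $h$.

\begin{CLA}\label{claim:small}
If $|X|=m\ge1$, then $h(X)\ge m(m-1)(\delta-\rho-m)$. In particular, $h(X)\ge0$ if $m=1$ or $m\le\delta-\rho$, and $h(X)>0$ if $2\le m<\delta-\rho$.
\end{CLA}

\pf Each vertex of $X$ has at least $\delta-m+1$ neighbors outside $X$. Hence
\[
\frac{h(X)}m\ge(\delta-m+1)(m+\rho)-\delta(\rho+1)=(m-1)(\delta-\rho-m). \tag*{\qedsymbol}
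\]

\begin{CLA}\label{claim:criterion}
Suppose that $h(X)>0$ for every $X\subseteq V(G)$ with $2\le|X|\le v-\delta-1$. Then $\tau(G)\ge\rho$, and the cutsets $S$ with $|S|=\rho\,c(G-S)$ are exactly the complements of the independent sets of size $v/(\rho+1)$.
\end{CLA}

\pf Let $S$ be a cutset, and let $X$ be the vertex set of a component of $G-S$. A vertex of another component lies outside $X$, and so do all its neighbors. Thus $|X|\le v-\delta-1$. Consequently $h(X)>0$ if $|X|\ge2$, while $h(X)\ge0$ if $|X|=1$ by Claim~\ref{claim:small}. Claim~\ref{claim:h} now gives $|S|\ge\rho\,c(G-S)$. If equality holds, then every component is a single vertex. In that case $I=V(G)\setminus S$ is independent and $v-|I|=\rho|I|$, so $|I|=v/(\rho+1)$.

Conversely, let $I$ be an independent set of size $v/(\rho+1)$. Applying the inequality just proved to the complement of two nonadjacent vertices gives $v-2\ge2\rho$, and so $|I|\ge2$. Hence $S=V(G)\setminus I$ is a cutset, and $|S|=\rho|I|=\rho\,c(G-S)$.
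\qed

We now assume (a) or (b) and verify the hypothesis of Claim~\ref{claim:criterion}. Let $|X|=m$ with $2\le m\le v-\delta-1$. By Claim~\ref{claim:small}, we may assume that $m\ge\delta-\rho$. Then $m+\rho$ and $v-m$ are both at least $\delta$, and their sum is $v+\rho$. This has two consequences:
\[
(m+\rho)(v-m)\ge\delta(v-\delta+\rho)\qquad\text{and}\qquad 2(v-\delta+\rho)\ge v+\rho>v .
\]
By the second, (a) implies (b) in the present situation, so (b) holds. The first, together with~\eqref{eq:cut} and (b), gives
\[
\frac{h(X)}m\ge\frac{\mu_2(m+\rho)(v-m)}v-\delta(\rho+1)\ge\frac\delta v\Big(\mu_2(v-\delta+\rho)-v(\rho+1)\Big)>0 .
\]
Claim~\ref{claim:criterion} applies, and Theorem~\ref{thm:general} follows.
\qed

\section{Proof of Theorem~\ref{thm:kneser}}

Let $G=K(n,k)$ and $s=n-k$. Since $n>2k$, the eigenvalues in Theorem~\ref{thm:ekr} decrease strictly in absolute value as $j$ increases. Hence $G$ is connected, and
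\[
\delta=d=\binom sk,\qquad\theta=\binom{s-1}{k-1},\qquad\lambda_2=\binom{s-2}{k-2}.
\]
It follows that
\[
\rho=\frac d\theta=\frac nk-1\qquad\text{and}\qquad\frac v{\rho+1}=\frac kn\binom nk=\binom{n-1}{k-1}.
\]
By Theorem~\ref{thm:ekr}, the independent sets of size $v/(\rho+1)$ are the stars. So it suffices to verify the hypothesis of Theorem~\ref{thm:general} or that of Claim~\ref{claim:criterion}.

\medskip
\noindent{\bf Case 1}: $n\ge2k+2$.
\medskip

Here $2\le k\le s-2$. Two applications of Pascal's rule give
\[
\mu_2=\binom sk-\binom{s-2}{k-2}=\binom{s-1}k+\binom{s-2}{k-1}\ge(s-1)+(s-2).
\]
If $s\ge5$, then $\mu_2\ge2s-3\ge s+2\ge\frac{2s}k+2=2(\rho+1)$, which is (a). Otherwise $s=4$ and $(n,k)=(6,2)$. Then $v=15$, $\delta=6$, $\rho=2$, and $\mu_2=5$, so (b) reads $55>45$. In both situations Theorem~\ref{thm:general} applies.

\medskip
\noindent{\bf Case 2}: $n=2k+1$ and $k\ge3$.
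\medskip

Now $d=k+1\ge4$, $\rho=1+\frac1k\le\frac43$, and $\mu_2=2$. Neither (a) nor (b) holds, so we estimate $\partial(X)$ using the girth. The graph $G$ has no triangle, because $3k>2k+1$. Two distinct $k$-sets leave at most $k$ elements uncovered, so they have at most one common neighbor. Thus $G$ has no 4-cycle either.

\begin{CLA}\label{claim:odd}
If $4\le|X|\le v-4$, then $\partial(X)\ge2d+2$.
\end{CLA}

\pf As $X$ and its complement have the same value of $\partial$, we may assume that $m=|X|\le v/2$. If $m\ge2d+2$, then~\eqref{eq:cut} gives $\partial(X)\ge2m(v-m)/v\ge m\ge2d+2$.

So let $4\le m\le2d+1$, and let $d_X(x)$ denote the degree of $x$ in $G[X]$. Since $G$ has no cycle of length three or four, the paths of length one or two in $G[X]$ starting at a given vertex $x$ have distinct other ends. The number of these paths is the sum of $d_X(y)$ over the neighbors $y$ of $x$ in $X$, so this sum is at most $m-1$. Adding over $x\in X$ gives $\sum_{y\in X}d_X(y)^2\le m(m-1)$. By the Cauchy--Schwarz inequality, $\sum_{y\in X}d_X(y)\le m\sqrt{m-1}$. Hence
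\[
\partial(X)\ge g(m),\qquad\text{where } g(z)=z\big(d-\sqrt{z-1}\,\big).
\]
The function $g$ is concave for $z\ge2$. As $d\ge4$, we have
\[
g(4)=4d-4\sqrt3>2d+1\qquad\text{and}\qquad g(2d+1)=(2d+1)\big(d-\sqrt{2d}\,\big)>2d+1 .
\]
Thus the integer $\partial(X)$ exceeds $2d+1$.
\qed

Let $|X|=m$ with $2\le m\le v-d-1$. We show that $h(X)>0$. If $m=2$, this follows from Claim~\ref{claim:small}, since $d-\rho\ge\frac83$. If $m=3$, then $G[X]$ has at most two edges, and so
\[
h(X)\ge(3d-4)(3+\rho)-3d(\rho+1)=6d-12-4\rho>0 .
\]
If $m\ge4$, then Claim~\ref{claim:odd} applies because $m\le v-d-1\le v-5$. It gives
\[
\partial(X)\ge2d+2>2d+1+\frac1k=d(\rho+1),
\]
and again $h(X)>0$. This verifies the hypothesis of Claim~\ref{claim:criterion} and proves Theorem~\ref{thm:kneser}.
\qed

\section{Proof of Theorem~\ref{thm:srg}}

Let $G$ have parameters $(v,d,a,b)$, so that $\delta=d$ and $\rho=d/\theta$. We noted in the introduction that $\tau(G)\le\rho$ when $G$ attains the Hoffman bound. It remains to prove that $\tau(G)\ge\rho$ and the last assertion of the theorem. For a strongly regular graph, condition (b) takes a simple form.

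\begin{CLA}\label{claim:factor}
Condition {\rm (b)} holds if and only if $d(\theta-2)>\theta$.
\end{CLA}

\pf Put $z=\rho(\theta-2)-1$. By Fact~\ref{fact:srg}(i), we have $vb=\mu_2\theta(\rho+1)$ and $\theta\mu_2=\theta d-d+b$. The second identity gives $\theta(\mu_2-\rho-1)=\theta z+b$. Also $d-\rho=\rho(\theta-1)=z+\rho+1$. Therefore
\begin{align*}
\frac b{\mu_2}\Big(\mu_2(v-d+\rho)-v(\rho+1)\Big)
&=\theta(\rho+1)(\mu_2-\rho-1)-b(d-\rho)\\
&=(\rho+1)(\theta z+b)-b(z+\rho+1)\\
&=(d+\theta-b)\,z .
\end{align*}
As $b\le d$, this is positive exactly when $z>0$, that is, when $d(\theta-2)>\theta$.
\qed

Suppose first that $\theta\ge3$. Since $d\ge\theta$, we have $d(\theta-2)>\theta$ unless $d=\theta=3$. In that case $G=K_{3,3}$, which has toughness $1=\rho$ and attains the Hoffman bound. In every other case Theorem~\ref{thm:general} applies, and it gives both $\tau(G)\ge\rho$ and the last assertion.

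Suppose next that $G$ is a conference graph with $b\ge4$. Then $d\ge8$ and $\theta>\frac52$, so $(d-1)\theta>2d$. Thus $d(\theta-2)>\theta$, and Theorem~\ref{thm:general} gives $\tau(G)\ge\rho$.

A conference graph with $b=1$ is the 5-cycle, and one with $b=2$ has $\theta=2$. By Fact~\ref{fact:srg}(iii), we are left with the graphs having $\theta=2$ and those with parameters $(13,6,2,3)$. Triangular graphs and lattice graphs are line graphs and hence claw-free. They have toughness $d/2$ by Theorems~\ref{thm:bm} and~\ref{thm:ms}, as already found in~\cite{CioabaWong}. By Theorem~\ref{thm:seidel}, we may therefore assume that $G$ appears in the following table, where $q=v-2d+b-2$.

\begin{center}
\begin{tabular}{l|c|c|c}
Graph & $(v,d,a,b)$ & $q$ & $d-\rho$\\\hline
$K_{2,\dots,2}$ & $(d+2,d,d-2,d)$ & $0$ & $d/2$\\
Clebsch & $(16,10,6,6)$ & $0$ & $5$\\
Schl\"afli & $(27,16,10,8)$ & $1$ & $8$\\
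Chang & $(28,12,6,4)$ & $6$ & $6$\\
Conference & $(13,6,2,3)$ & $2$ & $>3$\\
Shrikhande & $(16,6,2,2)$ & $4$ & $3$
\end{tabular}
\end{center}

Let $S$ be a cutset of $G$. If $c(G-S)=2$, then $|S|\ge d\ge2\rho$ by Theorem~\ref{thm:bm} and $\theta\ge2$. So assume that $c(G-S)\ge3$, and let $X$ be the vertex set of a component of $G-S$. Choose one vertex from each of two other components. These two vertices and their $2d-b$ neighbors all lie outside $X$, and so $|X|\le q$.

By the table and Claim~\ref{claim:small}, we have $h(X)\ge0$, except possibly when $G$ is the Shrikhande graph and $|X|=4$. Every neighborhood in the Shrikhande graph induces a 6-cycle, so this graph contains no $K_4$. Hence in the exceptional case $\partial(X)\ge4\cdot6-2\cdot5=14$, and
\[
h(X)\ge14\cdot7-6\cdot4\cdot4=2 .
\]
Thus $h(X)\ge0$ for every component, and Claim~\ref{claim:h} gives $|S|\ge\rho\,c(G-S)$. This proves Theorem~\ref{thm:srg}.
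\qed

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, Tough Ramsey graphs without short cycles, \emph{J. Algebraic Combin.} 4 (1995), 189--195.

\bibitem{Brouwer95} A.~E. Brouwer, Toughness and spectrum of a graph, \emph{Linear Algebra Appl.} 226--228 (1995), 267--271.

\bibitem{Brouwer96} A.~E. Brouwer, Spectrum and connectivity of graphs, \emph{CWI Quarterly} 9 (1996), 37--40.

\bibitem{BH} A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.

\bibitem{BM} A.~E. Brouwer and D.~M. Mesner, The connectivity of strongly regular graphs, \emph{European J. Combin.} 6 (1985), 215--216.

\bibitem{Chvatal} V.~Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{CioabaWong} S.~M. Cioab\u{a} and W.~Wong, The spectrum and toughness of regular graphs, \emph{Discrete Appl. Math.} 176 (2014), 43--52.

\bibitem{vDH} E.~R. van Dam and W.~H. Haemers, Graphs with constant $\mu$ and $\overline\mu$, \emph{Discrete Math.} 182 (1998), 293--307.

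\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{GM} C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{GN} C.~D. Godsil and M.~W. Newman, Eigenvalue bounds for independent sets, \emph{J. Combin. Theory Ser. B} 98 (2008), 721--734.

\bibitem{GreavesZhu} G.~Greaves and H.~Zhu, A proof of Haemers' toughness conjecture, preprint, 2026.

\bibitem{Gu} X.~Gu, A proof of Brouwer's toughness conjecture, \emph{SIAM J. Discrete Math.} 35 (2021), 948--952.

\bibitem{GuHaemers} X.~Gu and W.~H. Haemers, Graph toughness from Laplacian eigenvalues, \emph{Algebr. Comb.} 5 (2022), 53--61.

\bibitem{Lovasz} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{MS} M.~M. Matthews and D.~P. Sumner, Hamiltonian results in $K_{1,3}$-free graphs, \emph{J. Graph Theory} 8 (1984), 139--146.

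\bibitem{Park} D.~Park, A.~Ostuni, N.~Hayes, A.~Banerjee, T.~Wakhare, W.~Wong, and S.~Cioab\u{a}, The toughness of Kneser graphs, \emph{Discrete Math.} 344 (2021), 112484.

\bibitem{Seidel} J.~J. Seidel, Strongly regular graphs with $(-1,1,0)$ adjacency matrix having eigenvalue 3, \emph{Linear Algebra Appl.} 1 (1968), 281--298.

\end{thebibliography}

\end{document}
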